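# A short variational proof of the electroweak vortex lattice theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gardner and Sigal showed that the homogeneous Weinberg–Salam vacuum loses stability at the magnetic field $b_*=M_W^2/e$, that vortex lattices of lower energy bifurcate there, and that the best lattice becomes hexagonal as $b\downarrow b_*$. We give a short, self-contained proof. After all symmetries are fixed, existence, local uniqueness and the energy are read off from one even function of one real variable. The argument is uniform in the lattice shape, shows that the solutions are local minimizers, and needs no numerical optimization.

## 1. The theorem

### Setting

As in [GS], all fields are static and planar. They are real vector fields $V^1,V^2,V^3,X$ on $\mathbb R^2$ and a Higgs field $\Phi:\mathbb R^2\to\mathbb C^2$. The energy density is

$$\Big|\nabla\Phi-\tfrac i2\Big(g\sum_jV^j\sigma_j+g'X\Big)\Phi\Big|^2+\tfrac\lambda2(|\Phi|^2-\varphi_0^2)^2+\tfrac12\sum_j(F^j)^2+\tfrac12(\operatorname{curl}X)^2 .$$

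Here $\sigma_j$ are the Pauli matrices, $F^j=\operatorname{curl}V^j+g\sum\epsilon_{jkl}V^k_1V^l_2$, and $g,g',\lambda,\varphi_0>0$. Put

$$\tan\theta=\frac{g'}g,\quad e=g\sin\theta,\quad M_W^2=\frac{g^2\varphi_0^2}2,\quad M_Z=\frac{M_W}{\cos\theta},\quad M_H^2=2\lambda\varphi_0^2,\quad b_*=\frac{M_W^2}e,$$

and $m_Z=M_Z/M_W$, $m_H=M_H/M_W$.

The *vacuum* with magnetic field $b>0$ is

$$V^1=V^2=0,\qquad gV^3=g'X=eb\,(-y,0),\qquad \Phi=(0,\varphi_0).$$

Let $\mathcal L$ be a lattice whose cell area satisfies $eb|\mathcal L|=2\pi n$ with $n\in\mathbb N$. The vacuum is $\mathcal L$-periodic up to gauge transformations. A *state* is an $H^1_{\rm loc}$ configuration with the same periodicity conditions, which are written out in (2) below.

Let $\mathcal E$ be the energy per unit area. It equals $b^2/2$ at the vacuum, and its critical points are the states that solve the Weinberg–Salam equations. Two states are *equivalent* if they differ by a gauge transformation and a translation.

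Every lattice is similar to $\mathbb Z+\tau\mathbb Z$ with *shape* $\tau$ in

$$\mathfrak F=\{\operatorname{Im}\tau>0,\ 0\le\operatorname{Re}\tau\le1,\ |\tau|\ge1,\ |\tau-1|\ge1\}.$$

The hexagonal shape is $\tau_0=e^{i\pi/3}$. Define

$$B(\tau)=\sin^2\theta+\sum_k e^{-|k|^2/2}\Big(\frac1{|k|^2+m_Z^2}-\frac1{|k|^2+m_H^2}\Big),$$

where $k$ runs over a lattice of shape $\tau$ and cell area $2\pi$.

**Theorem.**

**(A)** *For every $n$ and $\mathcal L$, the Hessian of $\mathcal E$ at the vacuum is nonnegative if $b\le b_*$, and takes negative values if $b>b_*$.*

*Now let $n=1$, $M_Z<M_H$ and $\omega=1-b_*/b=1-M_W^2|\mathcal L|/2\pi$. There is $\omega_0>0$, independent of $\tau$, such that the following hold for $0<\omega<\omega_0$.*

**(B)** *There is a smooth solution $U_{\mathcal L}$ with nonconstant $|\Phi|$. It is a local minimizer of $\mathcal E$ among states and, uniformly in $\tau$,*

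$$\mathcal E(U_{\mathcal L})=\frac{b^2}2-\frac{b^2\sin^2\theta}{2B(\tau)}\,\omega^2\,\big(1+O(\omega)\big)<\frac{b^2}2. \tag{1}$$

*For each $\tau$ there is $\delta>0$ such that, for all small $\omega>0$, the $H^2$-ball of radius $\delta$ about the vacuum contains $U_{\mathcal L}$, and every solution in this ball is equivalent to the vacuum or to $U_{\mathcal L}$.*

**(C)** *At fixed $b$, the energy $\mathcal E(U_{\mathcal L})$ attains its minimum over $\tau\in\mathfrak F$. Every minimizing shape satisfies $\tau=e^{i\pi/3}+O(\sqrt\omega)$.*

This contains Theorems 2.1–2.3 of [GS], with two corrections of wording.

- Their Higgs mass is printed as $\sqrt2\lambda\varphi_0$. Their proof uses the value above.
- They state uniqueness up to gauge transformations, but translations must be included. Small translates of $U_{\mathcal L}$, regauged as in Lemma 2 below, are solutions in the same ball, and they have different functions $|\Phi|$.

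### Previous work

The $W$-condensate was predicted by Ambjørn and Olesen [AO], in analogy with Abrikosov's lattices [A]. Spruck and Yang [SY] constructed periodic solutions in the self-dual case $M_Z=M_H$. MacDowell and Törnkvist [MT] derived the leading energy formally and found its optimal lattice numerically.

For $M_Z<M_H$, the only proof I know is that of Gardner and Sigal [GS] (see also the thesis [G]), which follows the Ginzburg–Landau analysis of [TS]. It reduces the field equations in unitary gauge to coupled equations for a complex amplitude and a constant vector potential, and solves these in turn. It then expands the equations and the energy separately. For (C) it quotes the numerical result of [MT].

### What is new

We work only with the energy, which is a quartic polynomial.

1. **A translation removes the constant vector potential.** Its bifurcation equation, the most delicate computation in [GS, §8], never arises.
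2. **Minimality replaces the verification of the field equations.** Every nearby state can be gauge-fixed, so the gauge-fixed minimizer is a true local minimizer. We use 't Hooft's gauge [H] in Fujikawa's covariant form [F], where the Hessian is diagonal and elliptic.
3. **One coefficient suffices.** It is found by completing three squares. This replaces the expansions in [GS, §§9–10 and Appendices E–F].
4. **$B$ is a positive superposition of theta functions.** Its minimum therefore follows from Montgomery's classical inequality [M]. The appendix proves the form we need directly.

Local minimality and uniformity in $\tau$ are not proved in [GS]. Uniformity is what allows (C) to range over all shapes, including very elongated ones. The only outside tools are Sobolev inequalities, elliptic regularity and the implicit function theorem.

## 2. The energy as a polynomial, and the proof of (A)

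Measure lengths in units of $(eb)^{-1/2}$ and gauge fields in units of $(eb)^{1/2}$. Put $\mu=b_*/b=1-\omega$. After a rotation, the lattice has generators $(\ell,0)$ and $(d,L)$, with $\ell L=2\pi n$ and $\tau=(d+iL)/\ell$.

All integrals, and the $L^2$ norm $\|\cdot\|$, are taken over the cell $[0,\ell]\times[-L/2,L/2]$ with the measure $dx\,dy/\ell$. Its total mass is $L$.

Let $A_0=(-y,0)$ and $D=\nabla-iA_0$. We describe a state by $u=(p,q,\xi,\alpha,z,h,\eta)$, where

$$\begin{gathered}
w:=g(V^1-iV^2)=\big(p+q,\ i(p-q)\big),\qquad A:=A_0+\alpha,\\
a:=gV^3=A+z\cos^2\theta,\qquad a':=g'X=A-z\sin^2\theta,\\
\Phi=\varphi_0\,(i\xi/2,\ f),\qquad f=1+(h-i\eta)/2 .
\end{gathered}$$

The vacuum is $u=0$. The vector fields $\alpha,z$ and the functions $h,\eta$ are real and periodic. The complex functions $p,q,\xi$ are *charged*, meaning that they satisfy

$$\psi(x+\ell,y)=\psi(x,y),\qquad \psi(x+d,y+L)=e^{-iL(x+d/2)}\psi(x,y). \tag{2}$$

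Other constant phases in (2) reduce to these by a translation and a gauge transformation. Sobolev norms of charged fields are defined using $D$.

In units of $\frac12b^2\sin^2\theta$, the energy density is

$$\begin{aligned}
\mathsf e={}&|(\nabla-ia)\times w|^2+(\operatorname{curl}a-|p|^2+|q|^2)^2+\cot^2\theta\,(\operatorname{curl}a')^2\\
&+\mu\big|\nabla\xi-\tfrac i2(a+a')\xi-fw\big|^2+\mu\big|\nabla h-i\nabla\eta+ifz+\tfrac12\xi\bar w\big|^2\\
&+\mu^2m_H^2\big(h+\tfrac14(h^2+\eta^2+|\xi|^2)\big)^2 .
\end{aligned}\tag{3}$$

The six terms come from $F^1-iF^2$, from $F^3$, from $\operatorname{curl}X$, from the two components of the covariant derivative of $\Phi$, and from the potential. Set

$$E(u)=\int\Big(\mathsf e-\frac1{\sin^2\theta}\Big),\qquad\text{so that}\qquad \mathcal E=\frac{b^2}2+\frac{b^2\sin^2\theta}{2L}E(u). \tag{4}$$

Let $D_\pm=D_1\pm iD_2$. Then

$$D\times w=i(D_+p-D_-q),\qquad D\cdot w=D_+p+D_-q,\qquad |w|^2=2|p|^2+2|q|^2 .$$

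Curls of periodic fields integrate to zero, so $E$ has no linear part. Its quadratic part is

$$\begin{aligned}
E_2={}&\|D_+p-D_-q\|^2-2\|p\|^2+2\|q\|^2+\mu\|w-D\xi\|^2+\frac{\|\operatorname{curl}\alpha\|^2}{\sin^2\theta}\\
&+\cos^2\theta\,\|\operatorname{curl}z\|^2+\mu\|z-\nabla\eta\|^2+\mu\|\nabla h\|^2+\mu^2m_H^2\|h\|^2 .
\end{aligned}\tag{5}$$

**The lowest Landau level.** The function

$$\chi=\pi^{-1/4}\sum_{j\in\mathbb Z}e^{ijL(x+jd/2)}e^{-(y+jL)^2/2}$$

satisfies (2), $\|\chi\|=1$ and $D_+\chi=0$. We also write $\chi$ for the state with $p=\chi$ and all other components zero.

If $n=1$, then $\ker D_+=\mathbb C\chi$. Indeed, $D_+\psi=0$ forces the coefficient of $e^{ijLx}$ in $\psi$ to be a multiple of $e^{-(y+jL)^2/2}$, and (2) determines all these multiples from one of them.

Since $[D_1,D_2]=-i$, we have $\|D_\pm\psi\|^2=\|D\psi\|^2\mp\|\psi\|^2$ and $D_+D_+^*=D_+^*D_++2\ge2$. The operators $D_+D_+^*$ and $D_+^*D_+$ have the same nonzero spectrum, so

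$$\|D_+p\|^2\ge2\|p\|^2\qquad\text{for }p\perp\ker D_+. \tag{6}$$

**Gauge transformations.** The covariant derivative of $\Phi$ is $(\nabla-i\mathcal A)\Phi$, with $\mathcal A$ as below. For $\zeta=(\zeta_1,\zeta_2)$, with $\zeta_1$ charged and $\zeta_2$ real and periodic, define $T$ by

$$\mathcal A=\frac12\begin{pmatrix}2A+z\cos2\theta&w\\ \bar w&-z\end{pmatrix},\qquad T=\frac12\begin{pmatrix}\zeta_2\cos2\theta&\zeta_1\\ \bar\zeta_1&-\zeta_2\end{pmatrix}.$$

The gauge transformations $e^{itT}$ form the flow of $\dot{\mathcal A}=\nabla T+i[T,\mathcal A]$, $\dot\Phi=iT\Phi$. In our coordinates this reads

$$\dot u=R\zeta+K_\zeta u,\qquad\text{where } R\zeta \text{ has }\ (w,\xi,z,\eta,\alpha,h)=(D\zeta_1,\zeta_1,\nabla\zeta_2,\zeta_2,0,0). \tag{7}$$

The term $K_\zeta u$ is a pointwise real-bilinear expression in $\zeta$ and $u$. In it, $\alpha$ is multiplied only by $\zeta_1$, because diagonal matrices commute.

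There are also the *electromagnetic* gauge transformations $\operatorname{diag}(e^{i\gamma},1)$. They add $\nabla\gamma$ to $A$, multiply $p,q,\xi$ by $e^{i\gamma}$, and fix $z,h,\eta$.

**Proof of (A).** Since $E$ is gauge invariant and $0$ is a critical point, $E_2(u+R\zeta)=E_2(u)$. For smooth $u$ we may thus assume $\xi=0$. Then (5) gives $E_2\ge2(\mu-1)\|p\|^2$. By density, $E_2\ge0$ whenever $\mu\ge1$. If $\mu<1$, then $E_2(\chi)=2(\mu-1)<0$. ∎

## 3. Fixing the symmetries

From now on $n=1$, $m_Z<m_H$ and $0<\omega\le\frac12$. Since $\tau\in\mathfrak F$, we have $\ell<3$ and $L>2$. The positive constants $c,C$, and those in $O(\cdot)$, are independent of $\tau$ and $\omega$.

Let $\langle\alpha\rangle(y)$ be the mean of $\alpha$ over $x$. Let $\mathcal H$ be the real Hilbert space of states, with norm

$$\|u\|_{\mathcal H}^2=|\langle\alpha\rangle(0)|^2+\|\nabla\alpha\|^2+\|(p,q,\xi,z,h,\eta)\|_{H^1}^2 .$$

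The one-dimensional Sobolev inequality gives $\|u\|_{\mathcal H}\le C\|u\|_{H^1}$. For a fixed lattice the two norms are equivalent, and the next lemma is just the Sobolev embedding. Its purpose is to make the constants uniform.

**Lemma 1.** *For periodic or charged $\psi$, we have $\|\psi\|_{L^4}\le C\|\psi\|_{H^1}$ and $\|\psi\|_{L^\infty}\le C\|\psi\|_{H^2}$. For charged $\psi$,*

$$\|\alpha\psi\|\le C\big(|\langle\alpha\rangle(0)|+\|\nabla\alpha\|\big)\|\psi\|_{H^1}.$$

*Proof.* Substitute $x=\ell x'$, which multiplies $x$-derivatives by $\ell<3$. Cut the cell into rectangles of width $1$ and height between $1$ and $2$. The first two bounds follow from the embeddings $H^1\subset L^4$ and $W^{1,4}\subset L^\infty$ on these rectangles, using $|\nabla|\psi||\le|D\psi|$ for charged fields.

Poincaré's inequality in $x$ gives $\|\alpha-\langle\alpha\rangle\|_{H^1}\le C\|\nabla\alpha\|$, so the $L^4$ bound handles $(\alpha-\langle\alpha\rangle)\psi$. For the remaining part, use

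$$|\langle\alpha\rangle(y)|\le|\langle\alpha\rangle(0)|+|y|^{1/2}\|\nabla\alpha\|,\qquad \|y\psi\|\le\|D_1\psi\| .$$

The last inequality holds because $D_1$ multiplies the mode $e^{ijLx}$ by $i(jL+y)$, and $|jL+y|\ge|y|$ on the cell. ∎

Define

$$G(u)=\Big((\nabla-iA)\cdot w-\mu\xi,\ \ \cos\theta\operatorname{div}z-\frac{\mu\eta}{\cos\theta},\ \ \frac{\operatorname{div}\alpha}{\sin\theta}\Big),\qquad J(u)=E(u)+\|G(u)\|^2 .$$

Each expression squared in $J$ is a constant, plus a linear term of order at most one, plus a quadratic term without derivatives. The field $\alpha$ occurs only differentiated or multiplied by a charged field. By Lemma 1, **$J$ is a quartic polynomial on $\mathcal H$ with uniformly bounded coefficients**.

After integration by parts, the cross terms in $\|G\|^2$ cancel those in (5). So the quadratic part of $J$ is

$$\begin{aligned}
Q={}&2\|D_+p\|^2-2\omega\|p\|^2+2\|D_-q\|^2+2(1+\mu)\|q\|^2+\mu\|D\xi\|^2+\mu^2\|\xi\|^2\\
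&+\frac{\|\nabla\alpha\|^2}{\sin^2\theta}+\cos^2\theta\,\|\nabla z\|^2+\mu\|z\|^2\\
&+\mu\|\nabla\eta\|^2+\mu^2m_Z^2\|\eta\|^2+\mu\|\nabla h\|^2+\mu^2m_H^2\|h\|^2 .
\end{aligned}\tag{8}$$

By (6),

$$Q(v)\ge c\|v\|_{\mathcal H}^2\qquad\text{on}\quad\mathcal N=\{v\in\mathcal H:\ p\perp\chi,\ \langle\alpha\rangle(0)=0\}, \tag{9}$$

where $p\perp\chi$ means $\int\bar\chi p=0$.

**Lemma 2.** *Every state with $\|u\|_{\mathcal H}\le c$ is equivalent to a state $u'=s\chi+v$ with*

$$G(u')=0,\qquad s\ge0,\qquad v\in\mathcal N,\qquad s+\|v\|_{\mathcal H}\le C\|u\|_{\mathcal H}.$$

*Proof. Step 1: the first two components of $G$.* Lemma 1 gives $\|K_\zeta u\|_{H^1}\le C\|\zeta\|_{H^2}\|u\|_{\mathcal H}$. By (7), the transformation $e^{iT}$ sends $u$ to

$$u^\zeta=u+\sum_{j\ge1}\frac1{j!}K_\zeta^{\,j-1}(R\zeta+K_\zeta u).$$

Hence $(\zeta,u)\mapsto(G_1,G_2)(u^\zeta)$ is a smooth map $H^2\times\mathcal H\to L^2$, with uniform bounds on its derivatives near $0$. Its $\zeta$-derivative at $0$ is

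$$\zeta\mapsto\big((D\cdot D-\mu)\zeta_1,\ \cos\theta\,(\Delta-\mu m_Z^2)\zeta_2\big).$$

This operator is invertible, and integration by parts bounds its inverse uniformly. The implicit function theorem gives $\zeta=O(\|u\|_{\mathcal H})$ with $G_1(u^\zeta)=G_2(u^\zeta)=0$. Replace $u$ by $u^\zeta$.

*Step 2: the remaining conditions.* Translations and electromagnetic gauge transformations preserve the equations $G_1=G_2=0$. First take a periodic $\gamma$ with $\Delta\gamma=-\operatorname{div}\alpha$. This achieves $\operatorname{div}\alpha=0$, and so makes $\langle\alpha_2\rangle$ constant.

Next translate by $(x_0,y_0)$ and apply $\gamma=x_0y$. This preserves (2) and replaces $\alpha$ by

$$\alpha'(x,y)=\alpha(x+x_0,y+y_0)+(-y_0,x_0).$$

Take $x_0=-\langle\alpha_2\rangle$, and take $y_0$ with $\langle\alpha_1\rangle(y_0)=y_0$. Such a $y_0$ exists because $\langle\alpha_1\rangle$ is bounded and continuous. Then $\langle\alpha'\rangle(0)=0$. Finally, a constant $\gamma$ makes $s=\int\bar\chi p$ nonnegative.

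*Step 3: the bound.* Step 2 preserves the norms of $z,h,\eta$ and gives $\|\nabla\alpha'\|=\|\operatorname{curl}\alpha\|$. For each charged component $\psi$, it preserves $\|\psi\|$ and $\|(D-i\alpha)\psi\|$. By Lemma 1, the new component $\psi'$ satisfies

$$\|\psi'\|_{H^1}\le C\|u\|_{\mathcal H}+\|\alpha'\psi'\|\le C\|u\|_{\mathcal H}\big(1+\|\psi'\|_{H^1}\big).$$

For small $u$, the last term is absorbed into the left side. ∎

## 4. The quartic coefficient

Let $\rho=|\chi|^2$. For $s\in\mathbb R$ and $v\in\mathcal N$,

$$J(s\chi+v)=-2\omega s^2+s^4\|\rho\|^2+Q(v)+s^2\Lambda(v)+P(s,v), \tag{10}$$

where

$$\Lambda(v)=2\int\rho\,\big(\mu h-\operatorname{curl}\alpha-\cos^2\theta\operatorname{curl}z\big),$$

and $P$ consists of terms of the types $sv^2,\ v^3,\ s^3v,\ s^2v^2,\ sv^3,\ v^4$.

To check this, note that $D_+\chi=0$. So $G$ and the first, fifth and sixth expressions squared in (3) vanish at $v=0$, and their squares are at least quadratic in $v$. The third square does not involve $s$. The terms of types $s^4$ and $s^2v$ therefore come only from $(\operatorname{curl}a-s^2\rho)^2$ and from $2\mu s^2\rho|f|^2$, which is part of $\mu|fw|^2$.

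**Lemma 3.** *Let $v_*$ minimize $Q+\Lambda$ on $\mathcal N$, and put $\beta=\|\rho\|^2+Q(v_*)+\Lambda(v_*)$. Then*

$$\mu^2B(\tau)\le L\beta\le B(\tau),\qquad c\le\beta\le C.$$

*The $h$-component $h_*$ of $v_*$ has $L^2$-distance at least $c$ from the constants.*

*Proof.* Use the orthonormal basis $L^{-1/2}e^{i(k_1x+k_2y)}$, where $k_1\in L\mathbb Z$ and $k_1d+k_2L\in2\pi\mathbb Z$. These $k$ form the period lattice rotated by a right angle.

To find the Fourier coefficients $\rho_k$, insert the series for $\chi$ and integrate in $x$. Since $e^{ijk_1d}=e^{-ijk_2L}$, the remaining sum over $j$ joins into one integral over $\mathbb R$:

$$|\rho_k|=\frac1{\sqrt{\pi L}}\Big|\int_{\mathbb R}e^{-(y+k_1)^2/2-y^2/2-ik_2y}\,dy\Big|=\frac{e^{-|k|^2/4}}{\sqrt L}.$$

By (8), the minimization splits over fields and Fourier modes. Only $\alpha,z,h$ appear in $\Lambda$, so the other components of $v_*$ vanish. The condition $\langle\alpha\rangle(0)=0$ only fixes the constant mode of $\alpha$, which does not enter $Q+\Lambda$. Completing the square in mode $k$ gives $|\rho_k|^2$ times

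$$\begin{aligned}
\alpha:&\quad-\sin^2\theta\ \text{ if }k\ne0,\qquad 0\ \text{ if }k=0;\\
z:&\quad-\frac{|k|^2\cos^2\theta}{|k|^2+\mu m_Z^2}=-\cos^2\theta+\frac{\mu}{|k|^2+\mu m_Z^2};\\
h:&\quad-\frac\mu{|k|^2+\mu m_H^2},\qquad\text{attained at }\ (h_*)_k=-\frac{\rho_k}{|k|^2+\mu m_H^2}.
\end{aligned}$$

Adding $\|\rho\|^2=\sum|\rho_k|^2$, we obtain

$$L\beta=\sin^2\theta+\sum_ke^{-|k|^2/2}\frac{\mu^2(m_H^2-m_Z^2)}{(|k|^2+\mu m_Z^2)(|k|^2+\mu m_H^2)} .$$

Term by term, this lies between $\mu^2B$ and $B$.

At least $L/3$ of the modes $k=(0,j\ell)$ satisfy $0<|k|\le3$. They alone give $\beta\ge c$ and $\sum_{k\ne0}|(h_*)_k|^2\ge c$. Finally, $\beta\le\|\rho\|^2\le C$ by Lemma 1, since $\|\chi\|_{H^1}^2=2$. ∎

## 5. Proof of (B)

**Reduction to one variable.** Fix a small $\delta_1>0$ and consider the box $|s|\le\delta_1$, $\|v\|_{\mathcal H}\le\delta_1$ in $\mathbb R\times\mathcal N$. By (9) and (10), $J$ is uniformly convex in $v$ on this box, and its $v$-gradient at $v=0$ is $O(s^2)$.

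So for each $s$ there is exactly one critical point $v(s)$ in the $v$-variable. It is the minimizer, and $v(s)=O(s^2)$. By the implicit function theorem it is smooth in $s$, and each derivative is uniformly bounded. Since $\partial_vP(s,v(s))=O(s^3)$, we get $v(s)=s^2v_*+O(s^3)$.

Put $\Psi(s)=J(s\chi+v(s))$. Changing the sign of all charged fields preserves $J$, so $\Psi$ is even. By (10), its Taylor expansion is

$$\Psi(s)=-2\omega s^2+\beta s^4+O(s^6).$$

Since $\beta\ge c$, we can choose $\delta_1$ so that $\Psi''''\ge c$ on $[-\delta_1,\delta_1]$. Then $\Psi'$ is strictly convex on $[0,\delta_1]$. Also $\Psi'(0)=0$ and $\Psi''(0)<0$, while $\Psi'(\delta_1)>0$ if $\omega_0$ is small.

Thus $\Psi'$ has exactly one zero $s_0$ in $(0,\delta_1]$, and $s_0$ minimizes $\Psi$. From $\Psi'(s)=-4\omega s+4\beta s^3+O(s^5)$ we find

$$s_0^2=\frac\omega\beta\big(1+O(\omega)\big),\qquad\Psi(s_0)=-\frac{\omega^2}\beta\big(1+O(\omega)\big). \tag{11}$$

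Let $u_0=s_0\chi+v(s_0)$. It minimizes $J$ on the box, and $\|u_0\|_{\mathcal H}=O(\sqrt\omega)$.

**Existence and minimality.** Choose $\delta_2>0$ so that Lemma 2 sends every $u$ with $\|u\|_{\mathcal H}<\delta_2$ to a state $u'$ in the box. Decrease $\omega_0$ so that $\|u_0\|_{\mathcal H}<\delta_2/2$. For every such $u$,

$$E(u)=E(u')=J(u')\ge J(u_0)\ge E(u_0). \tag{12}$$

So $u_0$ minimizes $E$ on an open ball of $\mathcal H$, and is therefore a solution. We call it $U_{\mathcal L}$.

Taking $u=u_0$ in (12) gives $G(u_0)=0$ and $E(u_0)=\Psi(s_0)$. Now (1) follows from (4), (11) and Lemma 3.

**Uniqueness.** Let $u$ be a solution with $\|u\|_{\mathcal H}<\delta_2$. Then $u'=s\chi+v$ is a critical point of $E$ with $G(u')=0$, and hence a critical point of $J$. Therefore $v=v(s)$ and $\Psi'(s)=0$. This means that $u'=0$ or $u'=u_0$.

**Inhomogeneity.** In $L^2$ we have $|\Phi|^2/\varphi_0^2=1+s_0^2h_*+O(s_0^3)$. By Lemma 3, this function is nonconstant if $\omega_0$ is small.

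**The $H^2$ statement.** Fix $\tau$. The state $u_0$ is a critical point of $J$ on all of $\mathcal H$. By (8), the Euler–Lagrange equations express the ordinary or magnetic Laplacian of each component as a polynomial in $u_0$ and $\nabla u_0$. On the cell, this polynomial is bounded by

$$C_\tau\big(|u_0|+|u_0|^3+|u_0||\nabla u_0|\big).$$

This bound lies in $L^{3/2}$, so $u_0\in W^{2,3/2}\subset L^\infty$. It then lies in $L^2$, which gives $\|u_0\|_{H^2}\le C_\tau\sqrt\omega$. Further iteration gives smoothness.

Choose $\delta$ so that the $H^2$-ball of radius $\delta$ lies in $\{\|u\|_{\mathcal H}<\delta_2\}$. Uniqueness holds in this ball, and the ball contains $u_0$ for small $\omega$. Undoing the rescaling changes norms only by bounded factors.

Finally, a gauge transformation $\Gamma$ between two $H^2$ states satisfies $\nabla\Gamma=i\mathcal A'\Gamma-i\Gamma\mathcal A$. It therefore lies in $H^3_{\rm loc}\subset C^1$, as [GS] require. ∎

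## 6. Proof of (C)

Let

$$\Theta_t(\tau)=\sum_{(m,j)\in\mathbb Z^2}e^{-t|m+j\tau|^2/\operatorname{Im}\tau}.$$

Montgomery [M] proved that, for every $t>0$, the hexagonal lattice uniquely minimizes $\Theta_t$. The appendix proves the following quantitative form.

**Lemma 4.** *For $t\ge\pi$ and $\tau\in\mathfrak F$,*

$$\Theta_t(\tau)-\Theta_t(\tau_0)\ge\tfrac1{20}e^{-2t/\sqrt3}\min(1,|\tau-\tau_0|^2).$$

Write each fraction in the definition of $B$ as a Laplace integral. This gives

$$B(\tau)=\sin^2\theta+\int_0^\infty\big(e^{-m_Z^2r}-e^{-m_H^2r}\big)\,\Theta_{\pi(1+2r)}(\tau)\,dr .$$

The weight is positive because $m_Z<m_H$. Hence

$$B(\tau)-B(\tau_0)\ge c\min(1,|\tau-\tau_0|^2).$$

Suppose the solution of shape $\tau$ has energy at most that of the hexagonal one. Since (1) is uniform in $\tau$, we get $B(\tau)\le B(\tau_0)(1+C\omega)$. For small $\omega_0$, this forces $|\tau-\tau_0|\le C\sqrt\omega$.

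To see that the minimum is attained, it now suffices to show that $E(u_0)$ is continuous in $\tau$. The generators for a nearby shape are the images of those for $\tau$ under a map $(x,y)\mapsto(\nu x+\sigma y,\ y/\nu)$, with $(\nu,\sigma)$ near $(1,0)$. Compose every component of a state with this map, and multiply the charged ones by $e^{i\sigma y^2/2\nu}$.

This respects (2), and transforms $D$ and $\nabla$ by a constant matrix near the identity. It therefore identifies the two spaces $\mathcal H$ in such a way that the norm and the coefficients of $E$ vary continuously. By (12), $E(u_0)$ is the minimum of $E$ on the ball of radius $\delta_2$, and it is attained in the ball of radius $\delta_2/2$. So it is continuous in $\tau$. ∎

## Appendix: proof of Lemma 4

Put $\kappa=2t/\sqrt3>3.6$, and define

$$N=m^2+mj+j^2,\qquad N_\tau=\frac{\sqrt3\,|m+j\tau|^2}{2\operatorname{Im}\tau}.$$

Then $\Theta_t(\tau)=\sum e^{-\kappa N_\tau}$ and $N_{\tau_0}=N$.

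The form $N$ takes the value $1$ six times and never takes the value $2$. It takes a value $r\ge3$ at most $4r$ times, since $|j|\le2\sqrt{r/3}$ and each $j$ allows at most two values of $m$. Therefore

$$\sum_{(m,j):\,N\ge3}Ne^{-\kappa N}\le e^{-\kappa}\sum_{r\ge3}4r^2e^{-3.6(r-1)}<0.03\,e^{-\kappa}. \tag{13}$$

**Case $\operatorname{Im}\tau\ge5/4$.** By (13), $\Theta_t(\tau_0)\le1+6.01e^{-\kappa}$. The terms $(0,0)$ and $(\pm1,0)$ give

$$\Theta_t(\tau)\ge1+2e^{-4t/5}\ge1+6.09e^{-\kappa},$$

which proves the claim.

**Case $\operatorname{Im}\tau\le5/4$.** The forms $N_\tau$ and $N$ have equal determinants. So the eigenvalues of $N_\tau$ relative to $N$ are $1+\varepsilon\pm S$, with $\varepsilon,S\ge0$ and $S^2=2\varepsilon+\varepsilon^2$.

On each nonzero orbit of the $120^\circ$ rotation of the hexagonal lattice, the ratio $N_\tau/N$ takes three values $1+\varepsilon+Sc_i$, where $c_i=\cos(\phi+2\pi i/3)$ for some $\phi$ and $i=0,1,2$. The $c_i$ have mean $0$ and mean square $\frac12$. Averaging over the orbit $(1,0),(-1,1),(0,-1)$ gives

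$$\varepsilon=\frac{|\tau-\tau_0|^2}{\sqrt3\operatorname{Im}\tau},\qquad 1+\varepsilon\le\frac{\operatorname{Im}\tau+1/\operatorname{Im}\tau}{\sqrt3}\le\frac{2.05}{\sqrt3}.$$

In particular $3.6S<2.3$.

*Points with $N\ge3$.* Average the inequality $e^{-\kappa N_\tau}\ge e^{-\kappa N}(1-\kappa(N_\tau-N))$ over each orbit. By (13), passing from $\tau_0$ to $\tau$ lowers the total contribution of these points by at most $0.03\,\kappa\varepsilon e^{-\kappa}$.

*Points with $N=1$.* These contribute $6e^{-\kappa(1+\varepsilon)}M(\kappa S)$, where $M(r)=\frac13\sum_ie^{-rc_i}$.

For $r>0$, the function $x\mapsto e^{-rx}$ has negative third derivative. So on $x\le1$ it lies above the quadratic that meets it at $1$ and is tangent to it at $-\frac12$. The triples $(c_i)$ and $(1,-\frac12,-\frac12)$ have the same first two moments. Hence

$$\log M(r)\ge H(r):=\log\frac{e^{-r}+2e^{r/2}}3 .$$

We have $H(0)=H'(0)=0$, and $H'(r)=\frac12-\frac32(2e^{3r/2}+1)^{-1}$ is concave for $r\ge0$. Thus $H(r)/r^2$ decreases. Since $H(2.3)>0.76>2.3^2/7$, we get $H(r)\ge r^2/7$ on $[0,2.3]$. By the power mean inequality and $S^2\ge2\varepsilon$,

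$$M(\kappa S)\ge M(3.6S)^{\kappa/3.6}\ge e^{3.6\kappa S^2/7}\ge e^{1.02\kappa\varepsilon}.$$

So the contribution of these six points rises by at least $0.12\,\kappa\varepsilon e^{-\kappa}$.

The net increase is at least $0.09\,\kappa\varepsilon e^{-\kappa}\ge\frac1{20}e^{-\kappa}|\tau-\tau_0|^2$. ∎

**Further credits.** Eliminating $v$ in Section 5 is the variational form of the Lyapunov–Schmidt method. The function $\chi$ is Abrikosov's [A], and the Gaussian form of the Fourier coefficients of $|\chi|^2$ is classical; see [ABN]. Integrating Montgomery's inequality against a positive weight is a standard device; see [Be]. Averaging over shells of a symmetric lattice is familiar from proofs of local optimality such as [CS].
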